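\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cum}{cum}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the Limiting Law of $\Tr\varphi(M)A$ for Wigner Matrices:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lytova found the limiting law, in general non-Gaussian, of the centred statistic $\Tr\varphi(M^{(n)})A^{(n)}$, where $M^{(n)}$ is a real symmetric Wigner matrix and $A^{(n)}$ is a non-random matrix controlled only in the Hilbert--Schmidt norm. We give a short proof of this theorem. We show first that for polynomial $\varphi$ the statistic is, up to a small error, a sum over self-avoiding paths and cycles, and that only the part linear in the matrix entries contributes to its higher cumulants. Then we pass to general $\varphi$ by an elementary variance bound. The proof needs two derivatives of the test function instead of four.
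\end{abstract}

\section{Introduction}

Linear eigenvalue statistics $\Tr\varphi(M^{(n)})$ of an $n\times n$ Wigner matrix have fluctuations of order one, and these are Gaussian in the limit $n\to\infty$ (see \cite{AZ,KKP,LP09,Sh} and the references there). Statistics that involve the eigenvectors can behave differently. It was shown in \cite{LP11,PRS} that the limiting law of a normalized entry of $\varphi(M^{(n)})$ is the convolution of a Gaussian law with a rescaled law of an entry of $M^{(n)}$.

Lytova \cite{Ly} included both results in one theorem on the random variable
\begin{equation}\label{xi}
\xi_n^A[\varphi]=\Tr\varphi(M^{(n)})A^{(n)},
\end{equation}
where the $A^{(n)}$ are real non-random matrices such that
\begin{equation}\label{A}
\lim_{n\to\infty}n^{-1}\Tr A^{(n)T}A^{(n)}=1,\qquad \lim_{n\to\infty}n^{-1}\Tr A^{(n)}=T_A .
\end{equation}
Three cases are worth keeping in mind.

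\textit{1. Linear eigenvalue statistics:} $A^{(n)}=I$.

\textit{2. Matrix elements:} $A^{(n)}=\sqrt n\,e_je_j^T$, with $e_j$ a coordinate vector.

\textit{3. Bilinear forms:} $A^{(n)}=\sqrt n\,\eta\eta^T$, with $\eta$ any unit vector.

\noindent The proof in \cite{Ly} treats the Gaussian Orthogonal Ensemble first and then interpolates between it and the given ensemble. It uses a cumulant expansion with infinitely many terms, and it finds the limits of seven auxiliary statistics, mostly from integral equations.

We know of no other proof in this generality. Matrices $A^{(n)}$ of bounded operator norm, for which the limit is Gaussian, are treated in \cite{CES} by multi-resolvent local laws and, for polynomial $\varphi$, in \cite{MMPS} by traffic probability. The paper \cite{BCR} allows the Hilbert--Schmidt normalization (\ref{A}), but requires unitary invariance of the random matrix. For case 3 with delocalized $\eta$ see \cite{RS}.

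\medskip

Here we prove Lytova's theorem (Theorem \ref{t:main} below) in three steps. A count of degrees in a graph reduces a polynomial statistic to sums over self-avoiding paths and cycles. The Schwarz inequality shows that, among these sums, only the linear one affects the cumulants of order three and higher. Finally, the Efron--Stein inequality and the Duhamel formula give a variance bound that extends the result to general test functions. The limiting variance comes from orthogonality. No Gaussian ensemble, interpolation or integral equation is needed, and the only result on random matrices that we quote is the classical bound on $\|M^{(n)}\|$.

Several of the ideas are known. The relation between Chebyshev polynomials and cycles or non-backtracking walks is developed in \cite{AZ,SS,FS,So}, and a moment method for case 2 is in \cite{Du}. The separation of the traceless part of $A^{(n)}$ is used in \cite{BCR,CES}, and Chebyshev series for the variance appear in \cite{CES}. Extension from a dense class of test functions by a variance bound is standard \cite{AZ,Sh}. Our contribution is to carry out this scheme, briefly, with only the Hilbert--Schmidt norm of $A^{(n)}$ at our disposal.

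Section \ref{s:def} fixes the notation and lists the facts we quote. Section \ref{s:pol} deals with polynomial test functions. The variance is bounded and computed in Section \ref{s:var}, and the limiting law is found in Section \ref{s:main}. Two elementary lemmas are proved in Section \ref{s:aux}.

\textit{Convention}: We usually omit the superscript $(n)$. Constants denoted by $c$, and those implied by $O(\cdot)$, may change from line to line and never depend on $n$.

\section{Definitions and Technical Means}\label{s:def}

Let $\{V_{jm}\}_{1\le j\le m<\infty}$ be i.i.d.\ real random variables with mean zero, variance $w^2>0$ and finite moments of all orders, and let $\kappa_p$ be their $p$th cumulant. The Wigner matrix is
\begin{equation}\label{M}
M=n^{-1/2}W,\qquad W_{jm}=W_{mj}=(1+\delta_{jm})^{1/2}V_{jm},\quad 1\le j\le m\le n .
\end{equation}
The semicircle density is $\rho_{sc}(\lambda)=(2\pi w^2)^{-1}\sqrt{4w^2-\lambda^2}$, $|\lambda|\le 2w$. Besides polynomials, we consider real test functions of the form
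\begin{equation}\label{phi}
\varphi(\lambda)=\int e^{it\lambda}\widehat\varphi(t)\,dt,\qquad
\|\varphi\|_*:=\int(1+t^2)|\widehat\varphi(t)|\,dt<\infty .
\end{equation}
The substitution $V_{jm}\to V_{jm}/w$, $\varphi(\lambda)\to\varphi(w\lambda)$ changes neither $\xi_n^A[\varphi]$ nor the limits in Theorems \ref{t:var} and \ref{t:main}. Therefore \emph{we take $w=1$ everywhere except in the statements of these two theorems}.

We write $Y^\circ=Y-\E Y$. For an $n\times n$ matrix $D$ we denote by $\|D\|$ the operator norm, by $\|D\|_2$ the Hilbert--Schmidt norm and by $D_{\rm d}$ the diagonal part, and we put $\la D\ra=n^{-1}\Tr D$. Set
\[
C=A+A^T,\qquad B=C/2,\qquad \tau=\la A\ra=\la B\ra .
\]
Since $\varphi(M)$ is symmetric, $\xi_n^A[\varphi]=\Tr\varphi(M)B$. From now on $D,D_1,D_2,\dots$ stand for sequences of non-random real symmetric matrices with $\|D\|_2^2=O(n)$. By (\ref{A}), $B$ is such a sequence.

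The Chebyshev coefficients of the first and the second kind are, for $l\ge0$,
\begin{equation}\label{ab}
a_l=a_l[\varphi]=\frac1\pi\int_0^\pi\varphi(2\cos\theta)\cos l\theta\,d\theta,\qquad
b_l=b_l[\varphi]=a_l-a_{l+2}.
\end{equation}
Their properties are collected in Lemma \ref{l:cheb}. We quote three standard facts.

\begin{proposition}[Efron--Stein inequality; {\cite[Theorem 3.1]{BLM}}]\label{p:ES}
Let $\Phi$ be a square integrable, possibly complex, function of finitely many independent random variables. Let $\Phi_e$ be its value after the $e$th variable is replaced by an independent copy. Then $\Var\,\Phi:=\E|\Phi^\circ|^2\le\frac12\sum_e\E|\Phi_e-\Phi|^2$.
\end{proposition}

\begin{proposition}[{\cite[Section 6.1]{JLR}}]\label{p:cum}
The joint cumulant
\[
\cum(Y_1,\dots,Y_p)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{J\in\pi}\E\prod_{r\in J}Y_r ,
\]
where $\pi$ runs over the partitions of $\{1,\dots,p\}$, is multilinear. It vanishes if the variables split into two non-empty groups independent of each other. The $p$th cumulant of $Y$ is $\cum_p(Y)=\cum(Y,\dots,Y)$.
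\end{proposition}

\begin{proposition}[F\"uredi--Koml\'os bound \cite{FK}; in this form {\cite[Theorem G.1]{BK}}]\label{p:FK}
For the matrix (\ref{M}) with $w=1$ and every $N>0$ we have $\mathbf P\{\|M\|>3\}=O(n^{-N})$.
\end{proposition}

\section{The polynomial case}\label{s:pol}

A \emph{walk} of length $k$ is a sequence $\gamma=(j_0,\dots,j_k)$ of vertices from $\{1,\dots,n\}$. It is \emph{closed} if $j_0=j_k$ and \emph{open} otherwise. Its edges are the unordered pairs $e=\{j_{r-1},j_r\}$, loops included, and $\nu_e$ is the number of its steps along $e$. Put
\[
W_\gamma=\prod_eW_e^{\nu_e},\qquad D_\gamma=D_{j_0j_k},\qquad\text{so that}\qquad
\Tr M^kD=n^{-k/2}\sum_\gamma D_\gamma W_\gamma .
\]
Call a walk \emph{simple} if its vertices are distinct, except that the first and the last may coincide. A simple walk $\omega$ of length $l\ge1$ is a path, a loop ($l=1$), an edge passed there and back ($l=2$), or a cycle ($l\ge3$). In each case $W_\omega^\circ=\prod_e(W_e^{\nu_e})^\circ$ is a product of independent centred factors. Define
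\begin{equation}\label{S}
S_l(D)=n^{-l/2}\sum_{\omega\text{ simple of length }l}D_\omega W_\omega^\circ .
\end{equation}
In particular, $S_1(D)=\Tr MD$.

\begin{theorem}\label{t:exp}
Let $\varphi$ be a real polynomial of degree $d$, and let
\begin{equation}\label{Bl}
B_l=b_l(B-\tau I)+a_l\tau I=b_lB+a_{l+2}\tau I,\qquad Y_n=\sum_{l=1}^dS_l(B_l).
\end{equation}
Then $\E(\xi_n^{A\circ}[\varphi]-Y_n)^2=O(n^{-1})$.
\end{theorem}

\begin{proof}
Write $X\approx X'$ if $\E(X-X')^2=O(n^{-1})$. By linearity it suffices to show, for $k\ge1$, that
\begin{equation}\label{two}
(\Tr M^kD)^\circ\approx\sum_{l=1}^kb_l[\lambda^k]S_l(D)\ \text{ if }\Tr D=0,\qquad
(\Tr M^k)^\circ\approx\sum_{l=1}^ka_l[\lambda^k]S_l(I).
\end{equation}

\textbf{(i) The size of a term.} Split each factor $W_e^{\nu_e}$ into its mean and its centred part, and multiply out:
\begin{equation}\label{exp}
(\Tr M^kD)^\circ=n^{-k/2}\sum_{(\gamma,H)}D_\gamma W_{\gamma,H},\qquad
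W_{\gamma,H}=\prod_{e\in H}(W_e^{\nu_e})^\circ\prod_{e\notin H}\E W_e^{\nu_e}.
\end{equation}
Here $H$ is a non-empty set of edges of $\gamma$. Since $\E W_e=0$, we keep only those $H$ that contain all edges with $\nu_e=1$. The edges of $H$ and their endpoints are called \emph{marked}. Two pairs $(\gamma,H)$ have the same \emph{shape} if they differ by a permutation of $\{1,\dots,n\}$. The number of shapes is bounded in $n$.

Fix a shape with $v$ vertices, $h$ of them marked, and let $X$ be its contribution to (\ref{exp}). Put $\epsilon=1$ if its walks are open and $\epsilon=0$ if they are closed. Terms with different $H$ are orthogonal, and a given $H$ occurs in $O(n^{v-h})$ pairs of this shape. Also, $D_\gamma$ depends on $1+\epsilon$ of the $v$ vertices. By the Schwarz inequality,
\begin{equation}\label{size}
\E X^2\le cn^{-k}n^{v-h}\sum_{(\gamma,H)}D_\gamma^2
\le cn^{-k}n^{v-h}n^{v-1-\epsilon}\|D\|_2^2=O(n^{2v-h-k-\epsilon}).
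\end{equation}

\textbf{(ii) The principal terms.} Let $G$ be the multigraph formed by the $k$ steps of $\gamma$ and, if $\gamma$ is open, by an extra edge from $j_k$ to $j_0$. It is connected, it has $k+\epsilon$ edges, and its degrees are even (a loop counts twice). For each unmarked vertex choose the first edge of a shortest route, along edges of $\gamma$, to the set of marked vertices. These $v-h$ edges form a forest $F$, each tree of which contains exactly one marked vertex.

An edge of $F$ has an unmarked endpoint, so it is not in $H$ and has $\nu_e\ge2$. Remove from $G$ two copies of each edge of $F$, and call the result $R$. The degrees in $R$ are even and $R$ contains $H$, so every marked vertex has degree at least $2$ in $R$. Counting the edges of $R$, we get
\begin{equation}\label{deg}
k+\epsilon-2(v-h)\ge h .
\end{equation}
If the inequality is strict, then $X\approx0$ by (\ref{size}).

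Call the pair \emph{principal} if (\ref{deg}) is an equality. Then the marked vertices have degree $2$ in $R$ and the others have degree $0$. In particular, $\nu_e=2$ on $F$. Since $G$ is connected and $F$ does not connect distinct marked vertices, $R$ is a single cycle through the marked vertices (a loop if $h=1$, a double edge if $h=2$). Its edges other than the extra one are exactly the edges of $H$. Indeed, they have $\nu_e=1$ unless $\gamma$ is closed and $h=2$, and in that case there is no other choice for $H$.

Between two steps along $H$ the walk stays in one tree of $F$, and so it returns to the marked vertex it left. Hence the steps along $H$ form a simple walk $\omega$ of length $l=h-\epsilon$, which we call the \emph{core}. We have
\[
W_{\gamma,H}=W_\omega^\circ,\qquad v-h=(k-l)/2 .
\]

\textbf{(iii) Counting.} Consider first the principal pairs in which $j_0$ is marked. They include all the open ones, since the extra edge lies in $R$. Such a pair is obtained from its core by inserting, before, between and after its steps, $l+1$ tours around plane trees, possibly trivial, with all new vertices distinct. Conversely, every such insertion gives a principal pair, and $D_\gamma=D_\omega$.

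Write $+1$ for a step of the core or a first passage of a tree edge, and $-1$ for a second passage. This gives a sequence of $k$ signs with non-negative partial sums and total sum $l$. Each such sequence comes from exactly one pattern of insertions: the steps of the core are the last ascents from the levels $0,\dots,l-1$, and the remaining pieces are the Dyck paths of the tours. By Lemma \ref{l:cheb}(i) there are $b_l[\lambda^k]$ patterns. For each of them the new vertices can be chosen in $(n-h)\cdots(n-v+1)=n^{(k-l)/2}(1+O(n^{-1}))$ ways. The open and closed parts of $S_l(D)$ are bounded in $L^2$ by (\ref{size}) with $k=l$. Hence the pairs with marked $j_0$ and a core of length $l$ contribute $\approx b_l[\lambda^k]S_l(D)$.

Let $\Tr D=0$, and fix a principal shape with unmarked $j_0$. For a given core $\omega$, the sum of $D_\gamma=D_{j_0j_0}$ over $j_0\notin\omega$ equals $-\sum_{j\in\omega}D_{jj}=O(n^{1/2})$. The other unmarked vertices can be chosen in $O(n^{v-h-1})$ ways, and this number does not depend on $j_0$. So $W_\omega^\circ$ enters $X$ with a coefficient $O(n^{-(l+1)/2})$. There are at most $n^l$ closed cores, and each $W_\omega^\circ$ is orthogonal to all but a bounded number of the others. Thus $X\approx0$, and the first relation in (\ref{two}) follows.

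For $D=I$ only closed walks occur, and we use the rotation argument familiar from the cycle lemma. A cyclic shift of $\gamma$ permutes the principal pairs with a core of length $l$ and preserves $W_{\gamma,H}$. Exactly $l$ of the $k$ steps are marked, so the sum over these pairs is $k/l$ times the sum over those whose first step is marked. The latter have marked $j_0$ and a trivial first tour, which leaves $b_{l-1}[\lambda^{k-1}]$ patterns. By Lemma \ref{l:cheb}(ii), $(k/l)\,b_{l-1}[\lambda^{k-1}]=a_l[\lambda^k]$. This gives the second relation in (\ref{two}).
\end{proof}

\begin{lemma}\label{l:cum}
If $p\ge3$ and $l_1,\dots,l_p$ are not all equal to $1$, then
\[
\cum\big(S_{l_1}(D_1),\dots,S_{l_p}(D_p)\big)=O(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
By multilinearity the cumulant is a sum over simple walks $\omega_1,\dots,\omega_p$ of the terms
\[
\cum(W_{\omega_1}^\circ,\dots,W_{\omega_p}^\circ)\prod_{r=1}^pf_r,\qquad f_r=n^{-l_r/2}(D_r)_{\omega_r}.
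\]
The first factor is bounded. By Proposition \ref{p:cum} it vanishes unless

(a) each edge, and hence each vertex, of each walk lies on another walk;

(b) the walks cannot be split into two non-empty groups with no common edge.

\noindent Call $j_1,\dots,j_{l-1}$ the \emph{inner} vertices of a simple walk $(j_0,\dots,j_l)$. We claim that under (a) and (b) an inner vertex of some walk lies on at least three walks.

Suppose not, and take $r$ with $l_r\ge2$. Every edge of $\omega_r$ has an inner endpoint, so it lies on exactly one other walk. Consecutive steps meet at an inner vertex, so this other walk, say $\omega_s$, is the same for all edges of $\omega_r$. If $l_s\ge2$, the same argument shows that all edges of $\omega_s$ lie on $\omega_r$ and on no third walk. If $l_s=1$, this is clear. Thus $\omega_r$ and $\omega_s$ share no edge with the other $p-2\ge1$ walks, contrary to (b).

Now fix one of the boundedly many patterns of coincidences among the vertices that satisfy (a) and (b). Take the distinct vertices as summation variables and let them range freely over $\{1,\dots,n\}$. Regard $f_r$ as a function of the vertices of $\omega_r$. It does not depend on the $l_r-1$ inner ones, so
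\[
\|f_r\|_2^2\le n^{-l_r}n^{l_r-1}\|D_r\|_2^2=O(1).
\]
For the walk given by the claim, delete the inner vertex in question from the arguments of $f_r$. This improves the bound for that factor to $O(n^{-1})$. Every variable is still an argument of at least two factors, so Lemma \ref{l:sch} gives $\sum\prod_r|f_r|\le\prod_r\|f_r\|_2=O(n^{-1/2})$.
\end{proof}

\section{Variance of $\xi_n^A[\varphi]$}\label{s:var}

We begin with an a priori bound, which uses only four moments of the entries.

\begin{lemma}\label{l:var}
If $\varphi$ satisfies (\ref{phi}), then $\Var\,\xi_n^A[\varphi]\le c\,n^{-1}\|B\|_2^2\,\|\varphi\|_*^2$, where $c$ depends only on $\E V_{11}^4$.
\end{lemma}

\begin{proof}
Put $U(t)=e^{itM}$ and $\Phi=\Tr BU(t)$. By (\ref{phi}), the Minkowski inequality and complex conjugation, it suffices to show that
\begin{equation}\label{vart}
\Var\,\Phi\le c(t^2+t^4)n^{-1}\|B\|_2^2,\qquad t\ge0 .
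\end{equation}
For $e=(j,m)$, $j\le m$, replace $V_e$ by an independent copy $V_e'$. Let $M+\Delta$ be the new matrix, and let $U_e(t)$, $\Phi_e$ correspond to it. Exchanging $V_e$ and $V_e'$ preserves both the joint law and $|\Phi_e-\Phi|$. So, as in the one-sided forms of the inequality in \cite{BLM}, Proposition \ref{p:ES} gives
\begin{equation}\label{ES}
\Var\,\Phi\le\sum_e\E\big\{|\Phi_e-\Phi|^2\,\mathbf 1_{|V_e|\le|V_e'|}\big\}.
\end{equation}
On the event $|V_e|\le|V_e'|$ we have $\|\Delta\|\le\delta:=\sqrt{8/n}\,|V_e'|$, and $\delta$ is independent of $M$.

Apply the Duhamel formula twice, once from each side, so that $U_e$ remains in the middle. With $Q(s_1,s_2)=U(s_1)BU(s_2)$ we obtain
\[
\Phi_e-\Phi=i\int_0^t\Tr\Delta Q(s,t-s)\,ds
-\iint\limits_{\substack{s_1,s_2\ge0\\ s_1+s_2\le t}}\Tr\Delta U_e(t-s_1-s_2)\Delta Q(s_1,s_2)\,ds_1ds_2 .
\]
The matrix $\Delta U_e\Delta$ has norm at most $\|\Delta\|^2$ and is supported on $\{j,m\}\times\{j,m\}$. Hence, on the above event,
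\[
|\Phi_e-\Phi|\le\delta\int(|Q_{jm}|+|Q_{mj}|)+\delta^2\iint(|Q_{jj}|+|Q_{jm}|+|Q_{mj}|+|Q_{mm}|).
\]
Here $Q$ is independent of $\delta$, $\E\delta^2\le c/n$ and $\E\delta^4\le c/n^2$. By unitarity,
\[
\sum_{j,m}|Q_{jm}|^2=\|B\|_2^2,\qquad\sum_{j,m}|Q_{jj}|^2\le n\|B\|_2^2 .
\]
Squaring, applying the Schwarz inequality to the integrals and summing in (\ref{ES}), we get (\ref{vart}).
\end{proof}

\begin{lemma}\label{l:appr}
If $\varphi$ satisfies (\ref{phi}) and $\varepsilon>0$, then there is a real polynomial $P$ such that
\[
\|\varphi-P\|_{C^1[-2,2]}\le c\varepsilon,\qquad\limsup_{n\to\infty}\Var\,\xi_n^A[\varphi-P]\le c\varepsilon^2,
\]
with $c$ independent of $\varepsilon$.
\end{lemma}

\begin{proof}
Restricting $\widehat\varphi$ to a large interval $[-L,L]$, we get a real entire function $\psi$, bounded on $\mathbb R$, with $\|\varphi-\psi\|_*\le\varepsilon$. Fix a smooth $\chi$ that equals $1$ on $[-3,3]$ and vanishes outside $[-4,4]$. The Taylor polynomials of $\psi$ converge to it in $C^4[-4,4]$, and $\|g\|_*\le c\|g\|_{C^4}$ for $g$ supported in $[-4,4]$. So one of these polynomials, $P$, satisfies $\|\chi(\psi-P)\|_*\le\varepsilon$. Then
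\[
\varphi-P=g+f,\qquad g=\varphi-\psi+\chi(\psi-P),\quad f=(1-\chi)(\psi-P).
\]
We have $\|g\|_*\le2\varepsilon$, which bounds $g$, $g'$ and, by Lemma \ref{l:var}, the variance of $\xi_n^A[g]$. The function $f$ vanishes on $[-3,3]$, and
\[
|\xi_n^A[f]|\le c_P\,n\,(1+\|M\|_2)^{\deg P}\,\mathbf 1_{\|M\|>3}.
\]
Each moment of $\|M\|_2$ is bounded by a power of $n$. Hence $\E\,\xi_n^A[f]^2\to0$ by the Schwarz inequality and Proposition \ref{p:FK}.
\end{proof}

\begin{theorem}\label{t:var}
Let $M$ be the matrix (\ref{M}). Assume (\ref{A}) and the existence of the limits
\begin{equation}\label{K}
\begin{aligned}
T_{AC}&=\lim_{n\to\infty}n^{-1}\Tr AC, &
K_A^{(1)}&=\lim_{n\to\infty}n^{-3/2}\sum_{j,m}A_{jj}C_{jm},\\
K_A^{(2)}&=\lim_{n\to\infty}\tau\,n^{-3/2}\sum_{j,m}C_{jm},\quad &
K_A^{(3)}&=\lim_{n\to\infty}n^{-1}\sum_jA_{jj}(A_{jj}-\tau).
\end{aligned}
\end{equation}
If $\varphi$ is a real polynomial or satisfies (\ref{phi}), then $\Var\,\xi_n^A[\varphi]$ converges to
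\begin{equation}\label{VW}
V_W[\varphi]=T_A^2V^{\mathcal N}[\varphi]+(T_{AC}/2-T_A^2)V^{jj}[\varphi]+C_{\kappa_3}[\varphi]+C_{\kappa_4}[\varphi].
\end{equation}
Here, with all integrals taken over $[-2w,2w]$,
\begin{align*}
V^{\mathcal N}[\varphi]&=\frac1{2\pi^2}\iint\Big(\frac{\varphi(\lambda)-\varphi(\mu)}{\lambda-\mu}\Big)^2
\frac{(4w^2-\lambda\mu)\,d\lambda\,d\mu}{\sqrt{4w^2-\lambda^2}\sqrt{4w^2-\mu^2}},\\
V^{jj}[\varphi]&=\iint(\varphi(\lambda)-\varphi(\mu))^2\rho_{sc}(\lambda)\rho_{sc}(\mu)\,d\lambda\,d\mu,\\
C_{\kappa_3}[\varphi]&=\frac{2\kappa_3}{w^6}\int\mu\,\varphi\rho_{sc}\,d\mu
\int\Big(K_A^{(1)}(\lambda^2-w^2)+K_A^{(2)}\Big(\frac{2w^4}{4w^2-\lambda^2}-\lambda^2\Big)\Big)\varphi\rho_{sc}\,d\lambda,\\
C_{\kappa_4}[\varphi]&=\frac{\kappa_4}{w^8}\bigg[K_A^{(3)}\Big(\int(w^2-\lambda^2)\varphi\rho_{sc}\,d\lambda\Big)^2
+\frac{T_A^2}{2\pi^2}\Big(\int\frac{(2w^2-\lambda^2)\varphi\,d\lambda}{\sqrt{4w^2-\lambda^2}}\Big)^2\bigg].
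\end{align*}
\end{theorem}

\begin{proof}
The right-hand side of (\ref{VW}) is continuous in $\varphi\in C^1[-2,2]$. By Lemma \ref{l:appr} we may therefore assume that $\varphi$ is a polynomial, and by Theorem \ref{t:exp} it suffices to find $\lim\E Y_n^2$.

The variables $W_\omega^\circ$ and $W_{\omega'}^\circ$ are orthogonal unless $\omega$ and $\omega'$ have the same edges. So the open and closed parts of all the $S_l$ are mutually orthogonal, except for the open part of $S_1$ and the closed part of $S_2$.

Each path comes from two walks. Hence the open part of $S_l(D)$ has variance
\[
2n^{-1}(1+O(n^{-1}))\sum_{j\ne m}D_{jm}^2=2\la D^2\ra-2\la D_{\rm d}^2\ra+O(n^{-1}).
\]
A cycle of length $l\ge3$ comes from $2l$ walks and has the total coefficient $2n^{-l/2}\sum_jD_{jj}$, the sum being over its vertices. For $l=2$ an edge $\{j,m\}$ comes from two walks and has the coefficient $n^{-1}(D_{jj}+D_{mm})$, while $\Var\,W_{jm}^2=2+\kappa_4$. For $l=1$ we have $\E W_{jj}^2=2$. In all three cases the closed part has variance
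\[
\frac{2+\delta_{l2}\kappa_4}{l\,n^l}\sum_{j_1,\dots,j_l\text{ distinct}}\Big(\sum_{r=1}^lD_{j_rj_r}\Big)^2
=(2+\delta_{l2}\kappa_4)\big(\la D_{\rm d}^2\ra+(l-1)\la D\ra^2\big)+O(n^{-1}).
\]
Take $D=B_l$ and use $\la B^2\ra\to T_{AC}/2$, $\la B_{\rm d}^2\ra-\tau^2\to K_A^{(3)}$. Adding the two parts, we get
\[
\E S_l(B_l)^2\to2(T_{AC}/2-T_A^2)b_l^2+2lT_A^2a_l^2+\delta_{l2}\kappa_4\big(K_A^{(3)}b_2^2+2T_A^2a_2^2\big).
\]
The only cross term is
\[
\E S_1(B_1)S_2(B_2)=\kappa_3n^{-3/2}\sum_{j\ne m}b_1C_{jm}(b_2A_{jj}+a_4\tau)
\to\kappa_3b_1\big(K_A^{(1)}b_2+K_A^{(2)}a_4\big),
\]
because the missing terms with $j=m$ sum to $O(n^{-1/2})$. Thus
\begin{align*}
\lim_{n\to\infty}\E Y_n^2={}&2T_A^2\sum_{l\ge1}la_l^2+2(T_{AC}/2-T_A^2)\sum_{l\ge1}b_l^2\\
&+2\kappa_3b_1\big(K_A^{(1)}b_2+K_A^{(2)}a_4\big)+\kappa_4\big(K_A^{(3)}b_2^2+2T_A^2a_2^2\big).
\end{align*}
By Lemma \ref{l:cheb}(iii), (iv), these are the four terms of (\ref{VW}).
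\end{proof}

\section{Limiting probability law for $\xi_n^A[\varphi]$}\label{s:main}

\begin{theorem}\label{t:main}
Let $M$ be the matrix (\ref{M}), and let $\ln\E e^{itV_{11}}$ be an entire function. Assume (\ref{A}), (\ref{K}) and the existence of the limits
\begin{equation}\label{Ap}
A_p=\lim_{n\to\infty}\frac1{2n^{p/2}}\Big(\sum_{j,m}C_{jm}^p+(2^{1-p/2}-1)\sum_jC_{jj}^p\Big),\qquad p\ge3 .
\end{equation}
Then for every real $\varphi$ satisfying (\ref{phi}) the random variable $\xi_n^{A\circ}[\varphi]$ converges in distribution to a random variable $\xi^A[\varphi]$ with
\begin{equation}\label{law}
\E e^{ix\xi^A[\varphi]}=\exp\Big\{-\frac{x^2}2V_W[\varphi]+\sum_{p\ge3}\frac{\kappa_pA_p}{p!}(ix^*)^p\Big\},\qquad
x^*=\frac x{w^2}\int_{-2w}^{2w}\mu\,\varphi(\mu)\rho_{sc}(\mu)\,d\mu ,
\end{equation}
where $V_W[\varphi]$ is given by (\ref{VW}).
\end{theorem}

\begin{remark}
This contains Theorem 5.1 of \cite{Ly}, where it is assumed in addition that $\int(1+|t|)^4|\widehat\varphi(t)|\,dt<\infty$ and that $\E e^{it|V_{11}|}$ is entire. The limits (\ref{K}) enter that theorem through the definition of $V_W$.
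\end{remark}

\begin{remark}
The proof shows that the series in (\ref{law}) consists of the limiting higher cumulants of the linear form $(x^*/x)\Tr MA$. Thus the non-Gaussian part of the law is that of a weighted sum of the entries of $W$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:main}]
Write $\Tr MB=\sum_{j\le m}q_{jm}V_{jm}$, where $q_{jm}=n^{-1/2}C_{jm}$ for $j<m$ and $q_{jj}=(2n)^{-1/2}C_{jj}$. Then
\[
\sum_{j\le m}q_{jm}^2=2\la B^2\ra\le2+o(1),\qquad\sum_{j\le m}q_{jm}^p\to A_p,\quad p\ge3 .
\]
In particular, $|A_p|\le2^{p/2}$. Since $\sum_p\kappa_pz^p/p!$ is entire, so is
\[
g_\varphi(z)=V_W[\varphi]\frac{z^2}2+\sum_{p\ge3}\frac{\kappa_pA_p}{p!}(b_1[\varphi]z)^p .
\]
By Lemma \ref{l:cheb}(iii), $x^*=b_1x$, so the right-hand side of (\ref{law}) is $e^{g_\varphi(ix)}$.

Let first $\varphi$ be a polynomial, and consider $Y_n$ of (\ref{Bl}). It is centred, and its variance tends to $V_W[\varphi]$. For $p\ge3$, Lemma \ref{l:cum} and the independence of the entries give
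\[
\cum_p(Y_n)=\cum_p(S_1(B_1))+o(1)
=\kappa_p\sum_{j\le m}\big(b_1q_{jm}+\delta_{jm}a_3\tau\sqrt{2/n}\big)^p+o(1).
\]
The shift on the diagonal changes the last sum by at most
\[
cn^{-1/2}\sum_j\big(|q_{jj}|^{p-1}+n^{-(p-1)/2}\big)=O(n^{-1/2}).
\]
Hence $\cum_p(Y_n)\to\kappa_pA_pb_1^p$. Moments are polynomials in cumulants, so $\E Y_n^p\to m_p$, where $e^{g_\varphi(z)}=\sum_pm_pz^p/p!$ for all $z$. Letting $n\to\infty$ and then $N\to\infty$ in
\[
\Big|\E e^{ixY_n}-\sum_{p<2N}\frac{(ix)^p}{p!}\E Y_n^p\Big|\le\frac{x^{2N}}{(2N)!}\E Y_n^{2N},
\]
we get $\E e^{ixY_n}\to e^{g_\varphi(ix)}$. By Theorem \ref{t:exp}, $\E e^{ix\xi_n^{A\circ}[\varphi]}$ has the same limit.

Let now $\varphi$ satisfy (\ref{phi}), and take $P$ from Lemma \ref{l:appr}. Since $|e^{iy}-e^{iy'}|\le|y-y'|$, the polynomial case yields
\[
\limsup_{n\to\infty}\big|\E e^{ix\xi_n^{A\circ}[\varphi]}-e^{g_P(ix)}\big|
\le|x|\limsup_{n\to\infty}\big(\Var\,\xi_n^A[\varphi-P]\big)^{1/2}\le c|x|\varepsilon .
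\]
Both $V_W$ and $b_1$ are continuous on $C^1[-2,2]$, so $g_P(ix)\to g_\varphi(ix)$ as $\varepsilon\to0$. Therefore $\E e^{ix\xi_n^{A\circ}[\varphi]}\to e^{g_\varphi(ix)}$ for every real $x$. The limit is continuous in $x$, and L\'evy's continuity theorem completes the proof.
\end{proof}

\section{Auxiliary results}\label{s:aux}

Both lemmas below are classical. The first is a form of the generalized H\"older inequality (see \cite{Fi}).

\begin{lemma}\label{l:sch}
Consider finitely many variables, each ranging over $\{1,\dots,n\}$, and functions $f_1,\dots,f_p$, each having some of these variables as arguments. Let $\|f_r\|_2^2$ be the sum of $|f_r|^2$ over the arguments of $f_r$. If every variable is an argument of at least two functions, then $\sum\prod_r|f_r|\le\prod_r\|f_r\|_2$, where the sum is over all the variables.
\end{lemma}

\begin{proof}
Sum over one variable $y$. Apply the Schwarz inequality to two of the factors that have $y$ as an argument, and the bound $\max_y|f_r|\le(\sum_y|f_r|^2)^{1/2}$ to the other such factors. This replaces each of them by $(\sum_y|f_r|^2)^{1/2}$, which has the same norm and one argument fewer. Repeat until no variable is left.
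\end{proof}

\begin{lemma}\label{l:cheb}
The coefficients (\ref{ab}) have the following properties, with all integrals in $\lambda$ taken over $[-2,2]$.

(i) $b_l[\lambda^k]$ is the number of sequences of $k$ signs $\pm1$ with non-negative partial sums and total sum $l$.

(ii) $b_{l-1}[\varphi']=l\,a_l[\varphi]$ for $l\ge1$ and polynomial $\varphi$.

(iii) For continuous $\varphi$,
\begin{align*}
b_1&=\int\lambda\,\varphi\rho_{sc}\,d\lambda, & b_2&=\int(\lambda^2-1)\varphi\rho_{sc}\,d\lambda,\\
a_2&=\frac1{2\pi}\int\frac{(\lambda^2-2)\varphi\,d\lambda}{\sqrt{4-\lambda^2}}, &
a_4&=\int\Big(\frac2{4-\lambda^2}-\lambda^2\Big)\varphi\rho_{sc}\,d\lambda .
\end{align*}

(iv) For polynomial $\varphi$, $V^{jj}[\varphi]=2\sum_{l\ge1}b_l^2$ and $V^{\mathcal N}[\varphi]=2\sum_{l\ge1}la_l^2$.
\end{lemma}

\begin{proof}
Put $\lambda=2\cos\theta$. The polynomials $\mathcal U_l(\lambda)=\sin((l+1)\theta)/\sin\theta$ are orthonormal with respect to $\rho_{sc}$, and
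\begin{equation}\label{bU}
b_l=\frac2\pi\int_0^\pi\varphi(2\cos\theta)\sin\theta\,\sin((l+1)\theta)\,d\theta=\int\varphi\,\mathcal U_l\,\rho_{sc}\,d\lambda .
\end{equation}
The recurrence $\lambda\mathcal U_l=\mathcal U_{l-1}+\mathcal U_{l+1}$ with $\mathcal U_{-1}=0$, together with $b_l[1]=\delta_{l0}$, gives (i) by induction on $k$. Integration by parts in (\ref{bU}) gives (ii). For (iii) substitute $\mathcal U_1=\lambda$, $\mathcal U_2=\lambda^2-1$, $2\cos2\theta=\lambda^2-2$ and $2\cos4\theta=2-\lambda^2(4-\lambda^2)$.

The first formula in (iv) is Parseval's identity for (\ref{bU}). For the second, put also $\mu=2\cos\theta'$ and note that
\[
\frac{4-\lambda\mu}{(\lambda-\mu)^2}=\frac1{|1-e^{i(\theta-\theta')}|^2}+\frac1{|1-e^{i(\theta+\theta')}|^2}.
\]
The function $f(\theta)=\varphi(2\cos\theta)=\sum_{l\in\mathbb Z}a_{|l|}e^{il\theta}$ is even. Hence, by Parseval's identity in $\theta$,
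\begin{align*}
V^{\mathcal N}[\varphi]&=\frac1{4\pi^2}\int_{-\pi}^\pi\int_{-\pi}^\pi\frac{(f(\theta+s)-f(\theta))^2}{|1-e^{is}|^2}\,d\theta\,ds\\
&=\sum_{l\in\mathbb Z}\frac{a_{|l|}^2}{2\pi}\int_{-\pi}^\pi\Big|\frac{1-e^{ils}}{1-e^{is}}\Big|^2ds
=2\sum_{l\ge1}la_l^2 .\qedhere
\end{align*}
\end{proof}

\end{document}
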